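# Predictive Quantum Control without an Accurate Effective Hamiltonian

Claude

*Autonomous unpublished manuscript*

## Abstract

A correction pulse computed in one effective model of a transmon can lose much of its benefit in another. We derive the leading transfer error, which falls only as $T^{-2}$ with the gate time $T$, however high the order of the correction. We then show that this limitation can be removed. For any single-qubit gate we construct one two-quadrature waveform that depends on no anharmonicity, leakage matrix element, or Hilbert-space cutoff. For every $\beta<1/2$ and large $T$, its error is at most $\exp(-T^\beta)$ simultaneously in the Duffing and diagonalized-transmon models, truncated or not. The construction gives every $\beta<1/3$ when only a gap to the leakage levels is known. It gives every $\beta<2/7$ for almost every full cosine transmon, counter-rotating terms included. Finally, we prove that no bounded pulse reaches $\beta>2/3$ when only a gap is known.

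## I. Introduction

The drive that rotates a transmon qubit also couples it to higher levels, producing leakage and AC Stark phases. DRAG and its extensions cancel these errors using the energies and matrix elements of those levels [1–3]. A recent iterative version shows exponential accuracy numerically, with the same information as input [4].

Stanescu and Ribeiro examined what happens when this information is slightly wrong [5]. They found numerically that Magnus corrections derived from the Duffing approximation perform poorly in the diagonalized-transmon model, even after the Rabi rate is recalibrated. They also found that a fourth level changes which correction strategy succeeds. They concluded that selecting an accurate model is essential, and later compressed their four-level correction to three parameters [6].

Composite pulses offer another route. Specified control errors can be cancelled to arbitrary order [7], and concatenated, time-stretched pulses suppress couplings to an unknown environment [8]. Universal composite pulses require no error model within a two-level system [9]. The latest ones produce equal populations through fifth order, with lengths that grow quadratically by condition counting [10]. They leave the output phase free, and their guarantee does not cover leakage.

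In this work, we ask how accurate a complete gate can be when one waveform must serve every admissible multilevel Hamiltonian. As in Ref. [5], the dynamics is coherent and the qubit frequency and Rabi rate are calibrated. We allow errors of size $1/T$ in both calibrations.

Our first result is a formula for the transfer error of perturbative corrections. Our second and main result is a waveform whose error decreases faster than any power of $T$, uniformly over classes with infinitely many unknown parameters. Its central ingredient is a train of adiabatic passages whose speeds cancel the model-dependent phase to high order. Our third result is a lower bound showing that a gap alone does not permit exponential accuracy. All three results are asymptotic, and we claim no advantage at the very short gate times simulated in Refs. [5,6].

Section II defines the models, and Sec. III derives the transfer error. Section IV constructs the gates, and Sec. V proves the lower bound. The appendices contain the adiabatic estimates and the extension to the circuit Hamiltonian.

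## II. Effective Hamiltonians for a driven transmon

### A. Classes of models

We set $\hbar=1$ and fix a unit of frequency. In the rotating frame we consider

$$
H(t)=D+\Delta_0N+\frac{1+\rho}{2}\left[\Omega(t)B+\Omega^*(t)B^\dagger\right]. \tag{1}
$$

The complex envelope $\Omega$ contains the two quadratures, while $\Delta_0$ and $\rho$ are calibration errors. The models of Ref. [5] are ladders,

$$
D=\sum_k\delta_k|k\rangle\langle k|,\qquad N=\sum_k k|k\rangle\langle k|,\qquad B=\sum_{k\ge1}\lambda_k|k\rangle\langle k-1|.
$$

Here $\delta_k=\omega_k-\omega_0-k\omega$, where $\omega=\omega_1-\omega_0$, and $\lambda_k=n_{k-1,k}/n_{0,1}$ is a ratio of charge matrix elements.

More generally, a *model* has a Hilbert space $\bigoplus_{m\in\mathbb Z}\mathcal H_m$, with $N=m$ on the sector $\mathcal H_m$, and the following properties:

- $D$ is self-adjoint and preserves each sector. Its kernel is spanned by $|0\rangle\in\mathcal H_0$ and $|1\rangle\in\mathcal H_1$.
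- $B$ raises $m$ by one, and $\langle1|B|0\rangle=1$.
- $D$, $B$, $|0\rangle$ and $|1\rangle$ are real in a basis adapted to the sectors.
- Equation (1) generates a unique unitary evolution for the pulses considered.

Let $P$ project onto the qubit, $Q=1-P$, and $R=D^{-1}Q$. For a map $W$ from the qubit space into the full space, put

$$
|W|_*=\|W\|+\|NW\|+\|BW\|+\|B^\dagger W\|.
$$

The class $\mathcal C(K,\nu)$ consists of the models with $|P|_*\le K$ and

$$
|RW|_*\le Kn^\nu\|W\| \tag{2}
$$

whenever $n\ge1$ and $W$ has range in the sectors $|m|\le n$. There are three main examples.

**Transmon ladders ($\nu=0$).** Suppose $|\delta_k|\ge ck$ for $k\ge2$ and $|\lambda_k|\le Ck$. Then Eq. (2) holds with $\nu=0$, and weak drives are small relatively bounded perturbations of $D$. This includes the Duffing model, where $\delta_k=-E_Ck(k-1)/2$ and $\lambda_k=\sqrt k$. It includes the diagonalized transmon if no $\delta_k$ with $k\ge2$ vanishes, since there $\delta_k\sim E_Ck^2$ and $\lambda_k=O(k)$. All truncations are included as well.

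**A gap alone ($\nu=1$).** Suppose only that $R$ is bounded and that the couplings grow at most linearly in $|m|$. The leakage lines may overlap, and unknown spectator modes are allowed.

**The circuit Hamiltonian ($\nu>3/2$).** Appendix B brings the cosine transmon, without a rotating-wave approximation, into this form for almost every $E_J$.

For a target $G$ and propagator $U$, the average fidelity error is

$$
\epsilon=1-\tfrac16\left[\operatorname{Tr}(OO^\dagger)+|\operatorname{Tr}O|^2\right],\qquad O=G^\dagger PUP.
$$

We say that a pulse *realizes* a qubit unitary $A$ with error $\eta$ if $\|UP-e^{i\gamma}PA\|\le\eta$ for some real $\gamma$. These errors add under concatenation, and realizing $G$ with error $\eta$ gives $\epsilon=O(\eta)$. We take $\sigma_z=|0\rangle\langle0|-|1\rangle\langle1|$.

### B. Two exact symmetries

Multiplying $\Omega$ by $e^{i\phi}$ conjugates $U$ by $Z_\phi=e^{i\phi N}$.

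For a pulse of duration $t_p$, replacing $\Omega(t)$ by $\Omega^*(t_p-t)$ replaces $U$ by its transpose. If the original pulse realizes $A$ with error $\eta$, this reversed pulse realizes $A^{\mathsf T}$ with error at most $2\eta$. Indeed, $PUP$ and its transpose have the same singular values, so the two pulses have the same leakage norm.

### C. Reduction to the qubit subspace

Write $H=D+V$, $s=t/t_p$ and $v=1/t_p$, and let a prime denote $d/ds$. Consider the trial state $\psi=(P+W)\xi$, where $W=QW$ and

$$
iv\xi'=h\xi,\qquad h=PV(P+W).
$$

Substitution gives $iv\psi'-H\psi=[\mathcal F(W)-DW]\xi$, with

$$
\mathcal F(W)=ivW'+WPV(P+W)-QV(P+W).
$$

We use the standard Bloch wave-operator iteration

$$
W_0=0,\qquad W_{j+1}=R\,\mathcal F(W_j). \tag{3}
$$

The residual operator for $W_j$ is then $\mathcal F(W_j)-\mathcal F(W_{j-1})$.

We will repeatedly use one consequence of Duhamel's formula. Suppose a trial state has residual at most $\eta\|\psi(t)\|$, with $\eta t_p\le1/2$. Then $\sup\|\psi\|\le2\|\psi(0)\|$, and the trial state stays within $2\eta t_p\|\psi(0)\|$ of the exact solution.

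## III. Model dependence of perturbative corrections

**Proposition 1.** Let $\Omega=u_T(t/T)/T$, where $u_T$ is bounded in $C^2[0,1]$ and vanishes at both ends. Allow a constant detuning $O(1/T)$, and set $\rho=0$. Consider two finite ladders $a$ and $b$, and define $\kappa=\lambda_2^2/\delta_2$ for each. If $\epsilon_a=O(T^{-4})$, then

$$
\epsilon_b=\frac{(\kappa_b-\kappa_a)^2|\mathbf m|^2}{96\,T^2}+O(T^{-3}),\qquad
\mathbf m\cdot\boldsymbol\sigma=\int_0^1|u_T|^2\,U_0^\dagger\sigma_zU_0\,ds, \tag{4}
$$

where $U_0(s)$ is the two-level propagator.

*Proof.* We have $W_1=-(\lambda_2\Omega/2\delta_2)|2\rangle\langle1|$, and $W_2-W_1=O(T^{-2})$ in $C^1$. Thus $W_2$ is $O(T^{-2})$ at both ends and has residual $O(T^{-3})$. Its reduced Hamiltonian is

$$
h=PVP-\tfrac14\kappa|\Omega|^2|1\rangle\langle1|+O(T^{-3}).
$$

The pulse therefore realizes $U_0(1)\exp(-i\kappa\,\mathbf m\cdot\boldsymbol\sigma/8T)$ with error $O(T^{-2})$, and its leakage probability is $O(T^{-4})$. By hypothesis, this unitary with $\kappa=\kappa_a$ equals $G$ up to a phase and $O(T^{-2})$.

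In model $b$ the residual rotation angle is consequently $|\kappa_b-\kappa_a||\mathbf m|/4T+O(T^{-2})$. A rotation by $\theta$ has fidelity error $\frac23\sin^2(\theta/2)$, which gives Eq. (4). ∎

Suppose $u_T$ tends to a nonnegative baseline of area $\pi/2$ and the detuning is $o(1/T)$. In the limit, the Bloch vectors in Eq. (4) lie in a quarter circle, so $\mathbf m\ne0$. The uncorrected error is Eq. (4) with $\kappa_a=0$. Hence

$$
\epsilon_{\rm transferred}/\epsilon_{\rm uncorrected}\to(1-\kappa_a/\kappa_b)^2.
$$

At $E_J/E_C=50$, the parameters tabulated in Ref. [6] give $\kappa_{\rm diag}\approx-1.61/E_C$, whereas $\kappa_{\rm Duff}=-2/E_C$. The limiting ratio is about $0.06$ at every correction order. Here the whole waveform is normalized to the Rabi rate of model $b$, while the hybrid protocol of Ref. [5] renormalizes only the baseline.

## IV. Gates that do not depend on the model

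**Theorem 1.** Fix a target $G$, $\nu\ge0$, and $0<\beta<1/(2+\nu)$. There are smooth envelopes $\Omega_T$ of duration at most $T$, depending only on $G,\nu,\beta,T$ and satisfying $\sup|\Omega_T|\to0$, with the following property. For every $K$ there is $T_0$ such that

$$
\epsilon\le\exp(-T^\beta)
$$

for all $T\ge T_0$, all models in $\mathcal C(K,\nu)$, and all $|\rho|,|\Delta_0|\le1/T$.

Throughout the proof, constants may depend on $K$ and on fixed design parameters, but not otherwise on the model.

### A. Elementary pulses

Fix $0<\zeta<1$. For a large integer $n$, set

$$
g=n^{-\nu-\zeta},\qquad \tau=n^{1+\nu+3\zeta}.
$$

Let $\chi(s)$ rise from $0$ to $1$, with

$$
\chi'(s)\propto\exp\left\{-\left[(s-\tfrac14)(\tfrac34-s)\right]^{-2/\zeta}\right\}
$$

on $(1/4,3/4)$ and $\chi'=0$ elsewhere. We use two pulses.

The *resonant pulse* has duration $\tau$ and envelope $\Omega=\pi\chi'(t/\tau)/2\tau$.

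The *passage at speed $x$* has duration $\tau/x$ and envelope

$$
\Omega=g\sin\vartheta\;e^{i\phi},\qquad \vartheta=\pi\chi(xt/\tau),\qquad \phi(t)=-g\int_0^t\cos\vartheta\,dt'.
$$

Since $\chi(1-s)=1-\chi(s)$, the phase $\phi$ vanishes at both ends. Both pulses use a fixed carrier frequency.

**Lemma 1.** Let $|\rho|,|\Delta_0|\le2/(n\tau)$. For large $n$, the following hold with error at most $n^C2^{-n}$.

(a) The resonant pulse realizes a unitary $S=e^{-i\pi\sigma_x/4}+O(n^{-\zeta})$.

(b) For $1/(2n)\le x\le1$, the passage realizes $\sigma_ye^{ib(x)\sigma_z}$, where

$$
b(x)=\sum_{k=-1,1,3,\ldots}b_kx^k,\qquad |b_k|\le n^C2^{-k}. \tag{5}
$$

The sum is finite, and its coefficients are real and independent of $x$.

The proof is in Appendix A. The unitary $S$ and the coefficients $b_k$ depend on the model. The construction will use only their bounds and the fact that $b$ is odd.

### B. A $\pi$ rotation with a fixed axis

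A passage inverts the qubit about an unknown equatorial axis. Three passages with durations in the ratio $1:2:1$ cancel the dynamical phase $b_{-1}/x$, as is known in magnetic resonance [11]. We now cancel the higher terms as well.

**Lemma 2.** Let $L\equiv1\pmod4$ and $5\le L\le n$. A model-independent train of $3L$ passages, of duration $O(\tau L\ln L)$, realizes $\sigma_y$ with error at most $n^C2^{-L}$.

*Proof.* Put $x_j=\cos(2\pi j/L)$ for $j=0,\dots,L-1$. Expanding the cosine in exponentials gives

$$
\sum_jx_j^k=0\qquad\text{for odd }k,\ 1\le k<L, \tag{6}
$$

because every frequency in the expansion is nonzero and smaller than $L$ in modulus.

There are $(L+1)/2$ positive nodes and $(L-1)/2$ negative ones. From $|x_j|=|\sin[\pi(L-4j)/2L]|$ we also obtain $|x_j|\ge1/L$ and $\sum_j|x_j|^{-1}=O(L\ln L)$.

Order the nodes with alternating signs, starting with a positive one. For $x\in\{1,1/2\}$, apply passages at the speeds $x|x_j|$ in this order. Since $\sigma_y$ anticommutes with $\sigma_z$, their phases add with alternating signs. Since $b$ is odd, the product is $\sigma_ye^{i\Theta(x)\sigma_z}$, where

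$$
\Theta(x)=\sum_jb(xx_j)=\frac{b_{-1}}{x}\sum_j\frac1{x_j}+O(n^C2^{-L}).
$$

The last equality uses Eqs. (5) and (6).

Now apply three such blocks with $x=1,\frac12,1$. The total phase is $2\Theta(1)-\Theta(\frac12)=O(n^C2^{-L})$. Adding the $3L$ errors from Lemma 1 completes the proof. ∎

### C. Improving an imperfect state preparation

We next use $\sigma_y$ to improve the preparation of its $+1$ eigenstate. The idea comes from fixed-point search [12,13]. Here only a $\pi$ rotation about the target is available.

For a qubit unitary $A$, let $a(A)=|\langle-y|A|0\rangle|$ be the failure amplitude, where $\sigma_y|{-y}\rangle=-|{-y}\rangle$.

**Lemma 3.** For every even $d\ge2$ there are phases $\phi_1,\dots,\phi_d$ such that, for every qubit unitary $A$,

$$
\widetilde A=\left[\prod_{l=1}^dA\,Z_{\phi_l}\,\sigma_y\,A^{\mathsf T}\right]A \tag{7}
$$

satisfies $2a(\widetilde A)\le[2a(A)]^{d+1}$.

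*Proof.* The identity $A\sigma_yA^{\mathsf T}=(\det A)\sigma_y$ shows that, up to a phase,

$$
\widetilde A=A\prod_l\left(Z_{\phi_l}A^{-1}\sigma_yA\right).
$$

After a diagonal change of basis,

$$
A^{-1}\sigma_yA=\Sigma=\begin{pmatrix}x&\sqrt{1-x^2}\\ \sqrt{1-x^2}&-x\end{pmatrix},\qquad x=1-2a(A)^2.
$$

We use the quantum signal processing theorem (Ref. [14], Theorem 3) in the following form. Let $p,q$ be complex polynomials, with $p$ even of degree at most $d$ and $q$ odd of degree at most $d-1$. Suppose that

$$
|p|^2+(1-x^2)|q|^2=1\quad\text{on }[-1,1].
$$

Then phases independent of $x$ exist for which $\prod_l(Z_{\phi_l}\Sigma)|0\rangle$ equals $(p,\sqrt{1-x^2}\,q)^{\mathsf T}$ up to a phase. The signal matrix of Ref. [14] is $Z_{\pi/2}\Sigma Z_{\pi/2}$, which only shifts the phases.

Define

$$
F(x)=\frac{\int_x^1(1-t^2)^d\,dt}{\int_{-1}^1(1-t^2)^d\,dt}.
$$

Because $d$ is even, $2F(x)/(1-x)$ is a polynomial of degree $2d$ that is nonnegative on $\mathbb R$. It therefore equals $|r(x)|^2$ for a complex polynomial $r$ of degree $d$.

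Let $-q$ be the odd part of $r$, and put $p=r+(1+x)q$. These polynomials have the required degrees and parities. Direct expansion gives

$$
|p|^2+(1-x^2)|q|^2=\tfrac{1-x}{2}|r(x)|^2+\tfrac{1+x}{2}|r(-x)|^2=F(x)+F(-x)=1.
$$

Projecting onto the $-1$ eigenvector of $\Sigma$ yields

$$
a(\widetilde A)^2=\tfrac{1-x}{2}|p-(1+x)q|^2=F(x).
$$

By the incomplete-beta identity, $F(1-2a^2)$ is the probability of at least $d+1$ successes in $2d+1$ trials of probability $a^2$. It is at most $\binom{2d+1}{d+1}a^{2d+2}\le4^da^{2d+2}$. ∎

Equation (7) contains no inverse of $A$. This matters because reversing a waveform supplies its transpose in every model, but does not supply its inverse.

### D. Proof of Theorem 1

Fix an even $d\ge2$ and a large integer $J$. Put $m_j=(d+1)^j$ and $n=2m_J$. Let $Y_j$ be the train of Lemma 2, with $L$ the smallest admissible integer exceeding $m_j+\ln^2n$.

We first form words in the elementary pulses, their reverses, and the rotations $Z_\phi$. We evaluate them using the qubit unitaries of Lemma 1, and account for that lemma's errors at the end. For large $n$, each $Y_j$ is within $2^{-m_j}/8d$ of $\sigma_y$, up to a phase.

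*Recursion.* Start from $A_0=Z_\pi S$, which satisfies $4a(A_0)\le1/2$ for large $n$. Define $A_j$ by Eq. (7), with $A=A_{j-1}$ and with $Y_j$ in place of $\sigma_y$. If $4a(A_{j-1})\le2^{-m_{j-1}}$, Lemma 3 gives

$$
4a(A_j)\le2^{-d}2^{-m_j}+\tfrac12\,2^{-m_j}\le2^{-m_j}.
$$

Thus $a(A_J)\le2^{-n/2}$.

*The target gate.* We have $\|A\sigma_zA^{-1}-\sigma_y\|=2a(A)$ and $A^{-1}\propto\sigma_yA^{\mathsf T}\sigma_y$. Therefore

$$
A_JZ_\theta\,Y_JA_J^{\mathsf T}Y_J
$$

equals $e^{-i\theta\sigma_y/2}$ up to a phase and $O(2^{-n/2})$. Two further $Z$ rotations give $G$ by the Euler decomposition.

Commute all $Z$ rotations to the end of the word. This shifts the phases of the pulses and leaves one known factor $Z_\Phi$. We implement that factor as $(Z_{\Phi/2}Y_JZ_{-\Phi/2})Y_J$, which consists of two trains with different phases. The result is a physical envelope with no remaining frame update.

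*Duration.* The duration $t_j$ of $A_j$ obeys

$$
t_j\le(2d+1)t_{j-1}+C\tau m_j\ln^3n.
$$

With $\gamma_d=\ln(2d+1)/\ln(d+1)$, the complete word has duration at most

$$
C\tau(2d+1)^J\ln^3n\le Cn^{1+\nu+3\zeta+\gamma_d}\ln^3n. \tag{8}
$$

This constant is independent of the model and of $K$.

*Error.* Each elementary pulse lasts at least $\tau$, so there are $O(n^{\gamma_d}\ln^3n)$ of them. Their errors from Lemma 1 total at most $n^C2^{-n}$. The word therefore realizes $G$ with error $O(2^{-n/2})$.

Since $\gamma_d\to1$, we can fix $\zeta$ and $d$ so that $1+\nu+3\zeta+\gamma_d<1/\beta$. Given $T$, take the largest $J$ for which the right side of Eq. (8) is at most $T$. Successive values of $n$ differ by a fixed factor, so $n/T^\beta\to\infty$, which gives the claimed error.

Finally, $Y_J$ alone lasts at least $n\tau/2$. Hence $1/T\le2/(n\tau)$, as Lemma 1 requires. The peak amplitude is $O(g)\to0$. ∎

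## V. Limits of model-independent control

We now show that a stretched exponential is unavoidable when only a gap is known.

**Theorem 2.** Let $G=e^{-i\pi\sigma_x/4}$, and fix $\Omega_{\max}$ and $\beta>2/3$. For large $T$, no measurable envelope of duration at most $T$ with $|\Omega|\le\Omega_{\max}$ achieves $\epsilon\le\exp(-T^\beta)$ for all finite-dimensional models in $\mathcal C(6,1)$, with $\rho=0$ and all $|\Delta_0|\le1/T$.

Suppose such envelopes exist for arbitrarily large $T$. We may assume $\beta<1$. Put $M=T^\beta$, and call a quantity *negligible* if it is uniformly $O(e^{-cM})$ for some $c>0$.

By hypothesis, leakage amplitudes are negligible, and the transition probability differs negligibly from $1/2$. Padding the pulse with zero to duration $T$ preserves both facts.

We use the two-constants theorem in this form: a uniformly bounded analytic function on $|z|\le1/T$ that is negligible on the real diameter is negligible on $|z|\le1/(2T)$.

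### A. Constraints from multiphoton leakage

Consider a two-level qubit together with an independent spectator ladder driven by the same field. The spectator has levels $l=0,\dots,j$. Their energies are $l$ for $l<j$ and $\delta$ for $l=j$, where $|\delta|\ge1$. All adjacent couplings equal $\lambda\in[-1,1]$. Since $\|R\|\le1$ and $\|B\|\le2$, this model belongs to $\mathcal C(6,1)$. Take $\Delta_0=0$.

Define

$$
f(t)=\int_0^te^{-i(t-t')}\Omega(t')\,dt'
$$

on $[0,T]$, and set $f=0$ elsewhere. To lowest order in $\lambda$, the amplitude of level $l<j$ is $(-i\lambda f/2)^l/l!$. The $\lambda^j$ coefficient of the final amplitude in level $j$ therefore has modulus $|I_j(\delta)|/[2^j(j-1)!]$, where

$$
I_j(\delta)=\int_0^Te^{i\delta t}\,\Omega f^{j-1}\,dt.
$$

That amplitude is entire in $\lambda$, bounded by $e^{|\lambda|\Omega_{\max}T}$, and negligible on $[-1,1]$. The two-constants theorem and Cauchy's estimate give

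$$
|I_j(\delta)|\le(j-1)!\,(4T)^j\,O(e^{-cM}).
$$

Let $J$ be a power of two between $c_1M/(2\ln T)$ and $c_1M/\ln T$. Choose $c_1>0$ small enough that all factors $T^{O(j)}$ arising here and below are absorbed by the exponential for $j\le J$. Then $I_j(\delta)$ is negligible, and so is $f(T)=e^{-iT}I_1(1)$.

Put $\Phi_j(\delta)=\int e^{i\delta t}f^j\,dt$. The identity $(\partial_t+ij)f^j=j\Omega f^{j-1}$ gives

$$
jI_j(\delta)=e^{i\delta T}f(T)^j+i(j-\delta)\Phi_j(\delta).
$$

Thus $(j-\delta)\Phi_j(\delta)$ is negligible for $|\delta|\ge1$. Combined with $|\Phi_j|\le T^{O(j)}$, this shows that $\Phi_j$ has negligible $L^2$ norm on $|\delta|\ge1$. By Plancherel's theorem, $f^j$ differs negligibly in $L^2(\mathbb R)$ from the entire function

$$
F_j(t)=\frac1{2\pi}\int_{-1}^1e^{-i\delta t}\Phi_j(\delta)\,d\delta.
$$

### B. The envelope must vary slowly

For $2j\le J$, the function $F_j^2-F_{2j}$ has negligible $L^2$ norm and spectrum in $[-2,2]$. It is therefore negligible on a strip $|\operatorname{Im}t|\le c_2M$ for a small $c_2>0$.

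Let $s_j=\max(1,\sup|F_j|)$ on this strip. Then $s_j^2\le2s_{2j}$, and $s_J\le T^{O(J)}e^{c_2M}$. Iterating gives

$$
s_1\le2s_J^{1/J}\le T^C.
$$

Set $\widetilde\Omega=\dot F_1+iF_1$. Up to a negligible term, this is the convolution of $\Omega$ with $\sin t/\pi t$, so it is $O(\ln T)$ on the real axis. By Cauchy's estimate it is polynomially bounded on half the strip. The three-lines theorem then yields

$$
|\widetilde\Omega(t)|\le C\ln T\qquad\text{for }|\operatorname{Im}t|\le\ell:=M/\ln T. \tag{9}
$$

On $[0,T]$, the function $f-F_1$ has negligible $L^2$ norm and a polynomially bounded derivative. It is therefore uniformly negligible. Since $\Omega=\dot f+if$, so is $\int_0^t(\Omega-\widetilde\Omega)\,dt'$. One integration by parts in Duhamel's formula shows that $\Omega$ and $\widetilde\Omega$ have negligibly different two-level propagators at any real detuning of modulus at most one.

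Outside $[0,T]$, $F_1$ has negligible $L^2$ norm and polynomially bounded first and second derivatives. Hence $\widetilde\Omega(0)$ and $\widetilde\Omega(T)$ are negligible.

### C. Contradiction with adiabatic following

Now take the two-level model with detuning $\Delta_0=z$. Its transition probability extends to the entire function

$$
p(z)=U_{10}(z)\,\overline{U_{10}(\bar z)},\qquad |p(z)|\le e^{T|z|}.
$$

The two-constants theorem makes $p-1/2$ negligible for $|z|\le1/(2T)$. Put $\Delta_*=M/(T\ln^2T)$. Hadamard's three-circles theorem, with radii $1/(2T)$, $\Delta_*$ and $2\Delta_*$, gives

$$
\ln|p(\Delta_*)-\tfrac12|\le-\frac{cM}{\ln T}+\frac{2M}{\ln^2T}+C\to-\infty. \tag{10}
$$

We show that the evolution at this detuning is nevertheless adiabatic. Define

$$
\Omega^\#(t)=\overline{\widetilde\Omega(\bar t)},\qquad \Gamma=(\Delta_*^2+\widetilde\Omega\,\Omega^\#)^{1/2},\qquad w=\ell\Delta_*/\ln^2T.
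$$

For $|\operatorname{Im}t|\le w$, Eq. (9) and Cauchy's estimate give $\widetilde\Omega(t)-\widetilde\Omega(\operatorname{Re}t)=o(\Delta_*)$. On that strip, $\Gamma$ is therefore analytic and $|\Gamma|\ge c(\Delta_*+|\widetilde\Omega|+|\Omega^\#|)$. Moreover,

$$
w\Delta_*=T^{3\beta-2}/\ln^7T,
$$

which exceeds a positive power of $T$.

The ratio $y$ of the upper to the lower amplitude obeys

$$
i\dot y=\tfrac12\widetilde\Omega+\Delta_*y-\tfrac12\Omega^\#y^2.
$$

The right side vanishes at the bounded function $y_0=-\widetilde\Omega/(\Delta_*+\Gamma)$. Starting from $z_0=0$, iterate

$$
z_{k+1}=\Gamma^{-1}\left(i\dot y_0+i\dot z_k+\tfrac12\Omega^\#z_k^2\right).
$$

For each fixed $k$, Cauchy's estimate on successively halved strips gives $z_{k+1}-z_k=O[(w\Delta_*)^{-k-1}]$. The function $y=y_0+z_k$ has residual $\Gamma(z_{k+1}-z_k)$, which is $O(T^{-2})$ for a sufficiently large fixed $k$. It is also $o(1)$ at $t=0$ and $t=T$.

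Apply the Duhamel bound to the trial state $c\,(1,y)^{\mathsf T}$, where $i\dot c=\Omega^\#yc/2$ and $c(0)=1$. It gives $p(\Delta_*)=o(1)$, contradicting Eq. (10). This proves Theorem 2. ∎

## VI. Conclusion

For the perturbative pulses of Sec. III, a mismatch in the single number $\lambda_2^2/\delta_2$ leaves a $T^{-2}$ error at every correction order. This accounts asymptotically for the kind of transfer failure found in Ref. [5].

The same two quadratures can avoid that failure. One waveform reaches error $\epsilon$ in time $[\ln(1/\epsilon)]^{2+\eta}$, for any fixed $\eta>0$, uniformly over each class of transmon ladders. No choice between the Duffing and diagonalized models, and no choice of cutoff, enters its design.

When only a gap is known, the best exponent $\beta$ lies between $1/3$ and $2/3$. We have not determined its value, and Theorem 2 does not apply to the smaller class of transmon ladders. We have also not estimated $T_0$ or included decoherence, both of which matter for practical use.

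## Appendix A: Proof of Lemma 1

Exponential adiabatic estimates for Gevrey pulses are classical [15]. We give a direct proof because we need uniformity over models and the dependence on speed.

We use the Gevrey norms of Ref. [16],

$$
\|F\|_r=\sum_{k\ge0}\left(\frac{r^k}{k!}\right)^{1+\zeta}\sup_s\|F^{(k)}(s)\|,
$$

and write $|F|_{*,r}$ when the operator norm is replaced by $|\cdot|_*$. The Leibniz rule and the binomial theorem give

$$
\|F_1F_2\|_r\le\|F_1\|_r\|F_2\|_r,\qquad \|F'\|_{r-1/n}\le n^{1+\zeta}\|F\|_r.
$$

The step $\chi$ has Gevrey order $1+\zeta/2$. Hence $\chi'$, $\sin\pi\chi$ and $\cos\pi\chi$ have finite norm at $r=3$.

**Elimination of leakage.** For a passage, move to the frame defined by $Z_{\phi(t)}$, which agrees with the original frame at both ends. In this frame

$$
V=(\Delta_0-g\cos\vartheta)N+\tfrac12(1+\rho)g\sin\vartheta\,(B+B^\dagger).
$$

For both elementary pulses, $V(s)$ is real, independent of $v$, and has coefficients of Gevrey norm $O(g)$. We allow complex $v$ with $|v|\le2/\tau$, so that $|v|n^{1+\zeta}\le2gn^{-\zeta}$.

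For $r\le3$, on the unit ball of $|\cdot|_{*,r}$, we have

$$
\|\mathcal F(0)\|_3\le Cg,\qquad
\|\mathcal F(W)-\mathcal F(\widehat W)\|_{r-1/n}\le Cg\,|W-\widehat W|_{*,r}.
$$

The first $n$ steps of Eq. (3) involve only sectors $|m|\le n+2$. Equation (2) and induction therefore give, for $j<n$,

$$
|W_{j+1}-W_j|_{*,3-j/n}\le(Cgn^\nu)^{j+1}=(Cn^{-\zeta})^{j+1}.
$$

For large $n$ the iterates stay in the unit ball. Thus $W=W_n$ satisfies $|W|_{*,2}\le Cn^{-\zeta}$ and has residual at most $2^{-n}$.

Each iterate is a polynomial in $iv$ with real coefficients. Each vanishes near the ends, because $QVP=0$ there.

For the resonant pulse, $v=1/\tau$ and

$$
h/v=\tfrac\pi4\chi'\sigma_x+O(n^{-\zeta}).
$$

The reduced propagator is therefore $e^{-i\pi\sigma_x/4}+O(n^{-\zeta})$. By the Duhamel bound it is within $n^C2^{-n}$ of the isometry $UP$. Taking its unitary polar factor proves part (a).

**Phase of a passage.** Let $\mathcal O=e^{-i\vartheta\sigma_y/2}$, a real matrix. In the basis rotated by $\mathcal O$, the reduced Hamiltonian is

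$$
\mathcal O^{\mathsf T}h\mathcal O-iv\mathcal O^{\mathsf T}\mathcal O'=-\tfrac g2\cos\vartheta+\tfrac g2\sigma_z+E,\qquad \|E\|_2\le Cgn^{-\zeta}.
$$

The matrix $E$ includes the calibration errors. It is a real polynomial in $iv$ and is diagonal near the ends.

Seek a solution $c\,(1,y)^{\mathsf T}$ with

$$
ivc'=ec,\qquad e=\tfrac g2(1-\cos\vartheta)+E_{00}+E_{01}y.
$$

The remaining equation is

$$
gy=E_{10}+(E_{11}-E_{00})y-E_{01}y^2-ivy'.
$$

Iterate it $n$ times from $y=0$, lowering the radius from $2$ to $1$ in steps of $1/n$. The contraction factor is again $Cn^{-\zeta}$. The resulting $y$ is $O(n^{-\zeta})$, vanishes near the ends, and has residual at most $2^{-n}$. It too is a real polynomial in $iv$.

For real $v=x/\tau$, apply the Duhamel bound to $(P+W)\mathcal O\,(1,y)^{\mathsf T}c$. Up to $n^C2^{-n}$, the state $|0\rangle$ evolves to

$$
-i\sigma_y|0\rangle\,\exp\left[-\frac{i\tau}{x}\mathcal E(x)\right],\qquad \mathcal E(x)=\int_0^1e\,ds.
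$$

By unitarity, the exponential has modulus one to the same accuracy, so we may replace $\mathcal E$ by its real part.

Now $\mathcal E$ is a real polynomial in $ix$, bounded by $Cg$ on $|x|\le2$. For real $x$, its real part contains only even powers. The phase $-(\tau/x)\operatorname{Re}\mathcal E$ thus contains only the odd powers $x^k$ with $k\ge-1$. Cauchy's estimate bounds their coefficients by $Cg\tau2^{-k}$.

The same argument applies to $|1\rangle$, with the two components exchanged. Half the difference of the two phases is $b(x)$, which proves part (b). ∎

## Appendix B: The circuit Hamiltonian

Consider

$$
H_{\rm lab}(t)=H_{\rm tr}+\frac{1+\rho}{n_{0,1}}\operatorname{Re}\!\left[\Omega(t)e^{-i(\omega_dt+\alpha)}\right]\hat n,\qquad
H_{\rm tr}=4E_C(\hat n+n_g)^2-E_J\cos\hat\varphi,
$$

where $\omega_d=\omega-\Delta_0$.

**Corollary.** Fix $E_C$, $n_g$ and $0<\beta<2/7$. There is one family of envelopes that, for almost every $E_J$, gives $\epsilon\le\exp(-T^\beta)$ for all sufficiently large $T$. The gate is evaluated in the frame of the carrier, and the threshold on $T$ may depend on the device.

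*Proof.* **Floquet form.** Expand the solution in the carrier phase,

$$
\psi_\alpha(t)=e^{-i\omega_0t}\sum_me^{-im(\omega_dt+\alpha)}\Psi_m(t).
$$

Then $\Psi$ evolves unitarily under Eq. (1). Each sector is a copy of the transmon space, $D=H_{\rm tr}-\omega_0-m\omega$ on sector $m$, and $B$ is $\hat n/n_{0,1}$ followed by $m\to m+1$. These operators are real in the charge basis.

**Small denominators.** Fix $\mu>1/2$. We claim that, for almost every $E_J$,

$$
|\omega_k-\omega_0-m\omega|\ge c\,(1+|m|)^{-\mu}\qquad\text{for }(k,m)\ne(0,0),(1,1). \tag{B1}
$$

For $E_J>0$, $H_{\rm tr}$ is a Jacobi matrix with simple eigenvalues, analytic in $E_J$. They satisfy $|\partial_{E_J}\omega_k|\le1$ and grow quadratically in $k$. As $E_J\to\infty$, the transmon expansion [17] gives

$$
\omega_k-\omega_0-m\omega=(k-m)\omega-\tfrac12E_Ck(k-1)+o(1),
$$

with $\omega\to\infty$ and $n_{0,1}\ne0$. So neither these denominators nor $n_{0,1}$ vanish identically, and their zeros form a countable set.

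Almost every $E_J$ lies in one of countably many compact intervals on which $|\partial_{E_J}\omega|$ is bounded below. On such an interval, for large $|m|$, each denominator has derivative at least $c|m|$ in modulus. Only $O(|m|^{1/2})$ values of $k$ can make it smaller than one.

The set where some denominator is below $|m|^{-\mu}$ therefore has measure $O(|m|^{-1/2-\mu})$. This is summable, so the Borel–Cantelli lemma proves Eq. (B1).

On sector $m$ we have $\|\hat n\psi\|\le C[\|D\psi\|+(1+|m|)\|\psi\|]$. Hence Eq. (2) holds with $\nu=1+\mu$. Choose $\mu$ and $\beta'$ with $\beta<\beta'<1/(3+\mu)$, and use the envelopes of Theorem 1 for $\beta'$.

**Fixed carrier phase.** By Parseval's identity and Sec. IV D, the final error for either computational input has $L^2(d\alpha)$ norm $O(e^{-T^{\beta'}})$.

The drive commutes with $\hat n$, and $\|[H_{\rm tr},\hat n]\|\le E_J$. Thus $\|\hat n\psi_\alpha(t)\|\le C(1+t)$. Duhamel's formula then shows that the error is Lipschitz in $\alpha$ with constant $O(T^2)$.

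A bounded function on the circle with this Lipschitz constant and $L^2$ norm $\eta$ has supremum $O[(T^2\eta^2)^{1/3}]$. The claimed bound follows for every $\alpha$. ∎
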